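\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\title{Classical Capacity of Fermionic Attenuators:\\ Conditional States and Quasi-Free Optimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian inputs are known to minimize the output entropy of bosonic thermal attenuators. We prove the fermionic counterpart for any number of modes, at all transmissivities and temperatures. Consequently, the classical capacity of a fermionic thermal attenuator equals that of a classical binary channel, and it is additive with every other fermionic channel. We also determine the capacity of all the fermionic product channels introduced by Bravyi in 2005, and prove his conjectured minimum output entropy for even inputs when the attenuation coefficients are equal in pairs. The proof conditions many copies of a hypothetical counterexample on a noisy observation of a point process in the CAR algebra.
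\end{abstract}

\section{Introduction}

\subsection{Even states and even channels}

Let $\fX$ be a finite set, whose elements we call modes. The algebra $\cC(\fX)$ of canonical anti-commutation relations (CAR) is generated by operators $a_x$, $x\in\fX$, with $\{a_x,a_y\}=0$ and $\{a_x,a_y^*\}=\delta_{x,y}$. We identify it with the algebra of all operators on the Fock space $\cF(\fX)$, and put
\[
 n_x=a_x^*a_x,\qquad \bar n_x=1-n_x,\qquad P=\prod_{x\in\fX}(1-2n_x).
\]
An operator is even if it commutes with $P$, odd if it anti-commutes with $P$, and homogeneous in either case. States are identified with density matrices. We write $S(\rho)=-\tr\rho\log\rho$ and $h(t)=-t\log t-(1-t)\log(1-t)$, with natural logarithms.

\begin{Definition}
An \emph{even channel} on $\fX$ is a trace-preserving map $\Psi(\rho)=\sum_iV_i\rho V_i^*$ whose Kraus operators $V_i\in\cC(\fX)$ are homogeneous.
\end{Definition}

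The same formula defines $\Psi$ on any larger set of modes. Even channels on disjoint sets commute, and $\Psi_1\otimes\Psi_2$ denotes their composition. Thus products of channels are always taken in the fermionic sense: modes belonging to different factors anti-commute. We set
\[
 \chi(\Psi)=\sup\Big[S\Big(\sum_ip_i\Psi\rho_i\Big)-\sum_ip_iS(\Psi\rho_i)\Big],
 \qquad C(\Psi)=\lim_{N\to\infty}\frac1N\chi\big(\Psi^{\otimes N}\big),
\]
where the supremum runs over finite ensembles of even states. By the coding theorem of \cite{Holevo,SW}, $C(\Psi)$ is the classical capacity of $\Psi$.

\subsection{Output entropy of thermal attenuators}

Let $\bT=\{(u,v)\,|\,u,v\ge0,\ u+v\le1\}$ and let $\bT^\circ$ be its interior. For $\kappa=(u,v)\in\bT$ we always write $\eta=1-u-v$.

\begin{Definition}
The \emph{thermal attenuator} on a mode $x$ with parameter $\kappa\in\bT$ is the even channel
\begin{equation}\label{eq:att}
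 \Phi_x^\kappa(\rho)=(1-u)\bar n_x\rho\bar n_x+(1-v)n_x\rho n_x
 +\sqrt\eta\,(n_x\rho\bar n_x+\bar n_x\rho n_x)+u\,a_x^*\rho a_x+v\,a_x\rho a_x^* .
\end{equation}
For $\kappa=(\kappa_x)_{x\in\fX}\in\bT^\fX$ we put $\Phi^\kappa=\bigotimes_{x\in\fX}\Phi_x^{\kappa_x}$.
\end{Definition}

On even states, \eqref{eq:att} describes a beam splitter of transmissivity $\eta$ with a thermal mode in the other port (Lemma~\ref{lem:att}). An empty mode is filled with probability $u$, and a filled mode is emptied with probability $v$. The case $u=0$ is pure loss. If each mode is prepared empty or filled, with probability $\nu$ of being filled, the average output entropy per mode is
\[
 g(\kappa,\nu)=(1-\nu)h(u)+\nu h(v).
\]
These inputs are pure quasi-free, that is, Gaussian, states. The Gaussian optimizer problem asks whether inputs entangled over many modes can do better.

For bosons, they cannot \cite{GGCH,GHG}; see \cite{GaoAdesso,OpenAI1} for recent extensions. For fermions, the question was raised by Bravyi \cite{Bravyi} for a class of channels that contains the case $u=v$. Degradability of fermionic Gaussian channels was analyzed in \cite{GreplovaGiedke}. Recently, Salek, Negari, Smith, Eisert and Leung \cite{Salek} solved one fermionic Gaussian channel at every block length and found that its minimum output entropy is not additive. To our knowledge, the problem for attenuators has remained open, even for pure loss. Our first result settles it.

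\begin{Theorem}\label{thm:main}
For every finite set $\fX$, every $\kappa\in\bT^\fX$ and every even state $\rho$ on $\fX$,
\begin{equation}\label{eq:main}
 S(\Phi^\kappa\rho)\ge\sum_{x\in\fX}g(\kappa_x,\nu_x),\qquad \nu_x=\tr\rho n_x .
\end{equation}
Equality holds for every joint eigenvector of the operators $n_x$.
\end{Theorem}

\begin{Remark}
For one mode, \eqref{eq:att} is the generalized amplitude damping channel of a qubit. Its capacity with respect to the ordinary tensor product was determined in \cite{OpenAI2}. That is a different problem, and the qubit analogue of \eqref{eq:main} is false. Indeed, if $u=v$ and $0<\eta<1$, the input $(|0\rangle+|1\rangle)/\sqrt2$ has output entropy $h\big(\frac{1+\sqrt\eta}{2}\big)<h(u)$.
\end{Remark}

\subsection{Classical capacity and additivity}

We will prove \eqref{eq:main} in the presence of an arbitrary even channel $\Psi$ on a further set $\fY$ of modes. For an even state $\tau$ on $\fY$, let
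\[
 E_\Psi(\tau)=\inf\sum_ip_iS(\Psi\tau_i),\qquad
 E_\Psi^\infty(\tau)=\lim_{N\to\infty}\frac1NE_{\Psi^{\otimes N}}\big(\tau^{\otimes N}\big),
\]
where the infimum runs over finite decompositions $\tau=\sum_ip_i\tau_i$ into even states. The limit exists by subadditivity. We write $\rho_\fY$ for the restriction of a state $\rho$ to $\cC(\fY)$.

\begin{Theorem}\label{thm:partner}
For every $\kappa\in\bT^\fX$ and every even state $\rho$ on $\fX\sqcup\fY$,
\[
 S\big((\Phi^\kappa\otimes\Psi)\rho\big)\ge\sum_{x\in\fX}g(\kappa_x,\nu_x)+E_\Psi^\infty(\rho_\fY).
\]
\end{Theorem}

Theorem~\ref{thm:main} is the case $\fY=\varnothing$. The consequence for communication is as follows.

\begin{Theorem}\label{thm:capacity}
For every $\kappa\in\bT^\fX$,
\begin{equation}\label{eq:capacity}
 C(\Phi^\kappa)=\chi(\Phi^\kappa)
 =\sum_{x\in\fX}\max_{0\le\nu\le1}\big[h(u_x+\eta_x\nu)-(1-\nu)h(u_x)-\nu h(v_x)\big].
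\end{equation}
Moreover, $C(\Phi^\kappa\otimes\Psi)=C(\Phi^\kappa)+C(\Psi)$ for every even channel $\Psi$.
\end{Theorem}

Each summand in \eqref{eq:capacity} is the Shannon capacity of the binary channel with error probabilities $u_x$ and $v_x$. Hence it is optimal to encode and decode in occupation numbers.

\begin{Remark}
Allowing inputs that are not even does not change the capacity. The channels commute with conjugation by $P$, and replacing $\rho$ by $(\rho+P\rho P)/2$ raises the output entropy by an amount between $0$ and $\log2$, whatever the block length.
\end{Remark}

\subsection{Fermionic product channels}

Let $|\fX|=n$, and let $c_1,\dots,c_{2n}$ be the Majorana operators $a_x+a_x^*$ and $\ii(a_x^*-a_x)$ in some order. For $1\ge b_1\ge\dots\ge b_{2n}\ge0$, let $\Theta_b$ be the composition of the commuting channels
\[
 \rho\mapsto\frac{1+b_p}{2}\rho+\frac{1-b_p}{2}c_p\rho c_p,\qquad p=1,\dots,2n.
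\]
It multiplies an even monomial $c_{p_1}\cdots c_{p_{2k}}$ with distinct indices by $b_{p_1}\cdots b_{p_{2k}}$. On even states, these are the product channels of \cite{Bravyi}. Bravyi minimized their output entropy over Gaussian inputs and proposed, with numerical support, that this is the true minimum.

\begin{Theorem}\label{thm:unital}
Put $s_b=\frac12\sum_{p=1}^{2n}h\big(\frac{1+b_p^2}{2}\big)$. Then $C(\Theta_b)=n\log2-s_b$, and
\begin{equation}\label{eq:unital}
 s_b\le\min_{\rho\ \mathrm{even}}S(\Theta_b\rho)
 \le\sum_{j=1}^nh\Big(\frac{1+b_{2j-1}b_{2j}}{2}\Big)\le s_b+\frac12\log2 .
\end{equation}
If $b_{2j-1}=b_{2j}$ for all $j$, the minimum equals $s_b$ and is attained by a pure quasi-free state.
\end{Theorem}

\begin{Remark}
The capacity is thus known for all $b$. For unpaired coefficients, or for inputs that are not even, we do not prove the exact single-use formula proposed in \cite{Bravyi}. In those cases the minimum is determined up to a constant independent of $n$. The single-use minimum can differ from its regularization $s_b$: for $b=(1,0)$ they are $\log2$ and $\frac12\log2$. This is the kind of nonadditivity found in \cite{Salek}.
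\end{Remark}

\subsection{Conditioning on a point process}

Our use of conditioning is related to Koshida's construction \cite{Koshida} of point processes from the CAR algebra. A state restricted to commuting occupation numbers gives a point process, and its two-point function is a positive contraction. For quasi-free states the process is Pfaffian, and the class associated with projection operators is closed under conditioning. This closure property fits the heuristic that conditioning should lose nothing at a quasi-free optimizer, while it might improve any other state.

We take many copies of an arbitrary input and match equal modes of different copies at random. For a matched pair $a$, $a'$, we observe with noise the difference between the occupation numbers of the two rotated modes $(a\pm\zeta a')/\sqrt2$, where $|\zeta|=1$. Because the two-point function of every conditional state is a contraction, the observations are almost independent. The entropy removed by conditioning can then be estimated one pair at a time. A positive definite kernel shows that this removes more entropy than an extremal counterexample permits.

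Several ingredients have precedents. Rotating copies of an optimizer into each other is the method of Lieb \cite{Lieb} and of Geng and Nair \cite{GengNair}. The second variation of the output entropy at a product state was studied by Gour and Friedland \cite{GourFriedland}. The kernel is a L\"owner kernel \cite{Lowner}. The fact that a weak measurement and a random rotation can have the same average effect is standard in the theory of open systems.

\subsection*{Organization}

Section~\ref{sec:prelim} collects properties of attenuators and two entropy estimates. Section~\ref{sec:two} treats a single matched pair, and Section~\ref{sec:many} treats the random matching. The theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:formation} gives an application to the entanglement of formation.

\section{Attenuators and entropy}\label{sec:prelim}

\subsection{Restrictions of even states}

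Let $\fX=A\sqcup B$. We may write $\cF(\fX)=\cF(A)\otimes\cF(B)$ so that $W\in\cC(A)$ acts as $W\otimes1$, while $W\in\cC(B)$ acts as $1\otimes W$ if it is even and as $P\otimes W$ if it is odd. We refer to this as \emph{putting $A$ first}. The two partial traces of an even state $\rho$ are then $\rho_A$ and $\rho_B$. Hence subadditivity, strong subadditivity \cite{LiebRuskai} and data processing apply to restrictions in their usual form.

\begin{Lemma}\label{lem:local}
Let $\rho$ be an even state on $\fX$.
\begin{enumerate}
\item Let $\Psi$ be an even channel on $A\subset\fX$. Then $(\Psi\rho)_B=\Psi(\rho_B)$ if $B\supset A$, and $(\Psi\rho)_B=\rho_B$ if $B\cap A=\varnothing$.
\item For every $x\in\fX$, we have $\sum_{y\in\fX}|\tr\rho a_x^*a_y|^2\le1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. For the first assertion, put $B$ first. For the second, even elements of $\cC(B)$ commute with the Kraus operators, and odd ones have expectation zero in both states.

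2. For $a=\sum_yf_ya_y$, the CAR give $0\le a^*a\le\sum_y|f_y|^2$. Thus the matrix $(\tr\rho a_x^*a_y)_{x,y}$ is a positive contraction, and its rows have norm at most one.
\end{proof}

\subsection{Algebraic properties}

With $x$ put first, $a_x=|0\rangle\langle1|\otimes1$, and \eqref{eq:att} reads
\begin{equation}\label{eq:block}
 \Phi_x^\kappa\begin{pmatrix}W_{00}&W_{01}\\W_{10}&W_{11}\end{pmatrix}
 =\begin{pmatrix}(1-u)W_{00}+vW_{11}&\sqrt\eta\,W_{01}\\ \sqrt\eta\,W_{10}&uW_{00}+(1-v)W_{11}\end{pmatrix}.
\end{equation}
Let $\widetilde\Phi_x^\kappa$ be the map obtained by changing the signs of the last two terms in \eqref{eq:att}. If $D$ is an odd operator on modes other than $x$, then
\begin{equation}\label{eq:twist}
 \Phi_x^\kappa(DW)=D\,\widetilde\Phi_x^\kappa(W),\qquad
 \Phi_x^\kappa(WD)=\widetilde\Phi_x^\kappa(W)D.
\end{equation}
For distinct modes $x$, $x'$ and a phase $\zeta$, we consider the even self-adjoint operator
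\begin{equation}\label{eq:X}
 X=\zeta a_x^*a_{x'}+\bar\zeta a_{x'}^*a_x .
\end{equation}
Its square is the projection $n_x\bar n_{x'}+\bar n_xn_{x'}$.

\begin{Lemma}\label{lem:att}
The following hold.
\begin{enumerate}
\item The map $\Phi_x^\kappa$ is an even channel. If $\kappa\in\bT^\circ$, its Kraus operators span $\cC(\{x\})$.
\item We have $\Phi_x^{(u,v)}\Phi_x^{(u',v')}=\Phi_x^{(u+\eta u',\,v+\eta v')}$.
\item With $a=a_x$ and $\sigma=\Phi_x^\kappa\rho$,
\[
 \sqrt\eta\,\widetilde\Phi_x^\kappa(a\rho)=(1-u)a\sigma-u\sigma a,\qquad
 \sqrt\eta\,\widetilde\Phi_x^\kappa(a^*\rho)=(1-v)a^*\sigma-v\sigma a^*.
\]
\item Adjoin to an even state $\rho$ an independent mode $x'$ in the state $\operatorname{diag}(1-\nu,\nu)$, conjugate by $e^{\ii\vartheta X}$ with $|\vartheta|\le\pi/2$, and discard $x'$. The result is $\Phi_x^{(t\nu,\,t(1-\nu))}\rho$ with $t=\sin^2\vartheta$.
\end{enumerate}
\end{Lemma}

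\begin{proof}
The first three terms of \eqref{eq:att} have the coefficient matrix
$\big(\begin{smallmatrix}1-u&\sqrt\eta\\ \sqrt\eta&1-v\end{smallmatrix}\big)$
with respect to $(\bar n_x,n_x)$. Its determinant is $uv$. Together with \eqref{eq:block}, this gives the first assertion. The second and third follow from \eqref{eq:block} by matrix multiplication, using $(1-u)(1-v)-uv=\eta$.

For the last one, write $U=e^{\ii\vartheta X}=1+(\cos\vartheta-1)X^2+\ii X\sin\vartheta$, and put the original modes first. The matrix elements of $U$ in the factor $\cF(\{x'\})$ are
\[
 U_{00}=\bar n_x+n_x\cos\vartheta,\quad U_{11}=n_x+\bar n_x\cos\vartheta,\quad
 U_{10}=\ii\bar\zeta Pa_x\sin\vartheta,\quad U_{01}=\ii\zeta a_x^*P\sin\vartheta .
\]
The resulting state is $\sum_j\big((1-\nu)U_{j0}\rho U_{j0}^*+\nu U_{j1}\rho U_{j1}^*\big)$. The factors $P$ cancel because $\rho$ is even, and we obtain \eqref{eq:att}.
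\end{proof}

\subsection{Estimates independent of the dimension}

\begin{Lemma}\label{lem:delete}
There is a function $\delta\colon[0,1]\to[0,2\log2]$, with $\delta(\eta)\to0$ as $\eta\to0$, such that for every even state $\rho$ on any set $\{x\}\sqcup B$ and every $\kappa\in\bT$,
\[
 S(\Phi_x^\kappa\rho)\ge S(\rho_B)+g(\kappa,\nu)-\delta(\eta),\qquad \nu=\tr\rho n_x .
\]
\end{Lemma}

\begin{proof}
The state $\sigma=\Phi_x^\kappa\rho$ satisfies $S(\sigma)=S(\rho_B)+h(u+\eta\nu)-I$, where $I\le2\log2$ is the mutual information between $x$ and $B$. Concavity gives $h(u+\eta\nu)\ge g(\kappa,\nu)$. By \eqref{eq:block}, $\sigma$ is within $2\eta+\sqrt\eta$ in trace norm of the product state $\Phi_x^{(u,1-u)}\rho$. The conditional entropy of a qubit is uniformly continuous in trace norm, with a modulus independent of the conditioning system \cite{AlickiFannes}. Hence $I\to0$ uniformly as $\eta\to0$.
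\end{proof}

Let $\Sigma$ be a state with nonzero eigenvalues $p_i$. For an operator $W$ on its support, the Bogoliubov--Kubo--Mori norm is defined by
\begin{equation}\label{eq:BKM}
 \|W\|_\Sigma^2=\int_0^\infty\tr W^*(\Sigma+r)^{-1}W(\Sigma+r)^{-1}\,\dd r
 =\sum_{i,j}|W_{ij}|^2\frac{\log p_i-\log p_j}{p_i-p_j}.
\end{equation}
Here and below, a difference quotient at coinciding points means the derivative. For two states $\omega_\pm$, we put
\[
 \chi(\omega_+,\omega_-)=S\Big(\frac{\omega_++\omega_-}{2}\Big)-\frac{S(\omega_+)+S(\omega_-)}2 .
\]

\begin{Lemma}\label{lem:expansion}
Let $\Sigma$ and $\omega_\pm=\Sigma\pm\vartheta Y+R_\pm$ be states, where $\vartheta>0$,
\[
 -c\Sigma\le Y\le c\Sigma,\qquad -c\vartheta^2\Sigma\le R_\pm\le c\vartheta^2\Sigma .
\]
Then $\|Y\|_\Sigma\le c$ and $\chi(\omega_+,\omega_-)=\frac12\vartheta^2\|Y\|_\Sigma^2+O(\vartheta^3)$ as $\vartheta\to0$, with constants depending only on $c$.
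\end{Lemma}

\begin{proof}
We work on the support of $\Sigma$. Suppose that $-\varepsilon\Sigma\le W\le\varepsilon\Sigma$, so that $W=\Sigma^{1/2}H\Sigma^{1/2}$ with $\|H\|\le\varepsilon$. The logarithmic mean dominates the geometric mean. Hence \eqref{eq:BKM} and H\"older's inequality give
\[
 \|W\|_\Sigma\le\big\|\Sigma^{1/4}H\Sigma^{1/4}\big\|_2\le\varepsilon .
\]
Suppose also that $\tr W=0$ and $\varepsilon\le1/2$. Taylor's formula for the relative entropy reads
\[
 D(\Sigma+W\,\|\,\Sigma)=\int_0^1(1-t)\|W\|_{\Sigma+tW}^2\,\dd t .
\]
The integral in \eqref{eq:BKM} is decreasing in $\Sigma$ and homogeneous of degree $-1$. Since $(1-\varepsilon)\Sigma\le\Sigma+tW\le(1+\varepsilon)\Sigma$, we get $D(\Sigma+W\|\Sigma)=\frac12\|W\|_\Sigma^2+O(\varepsilon^3)$. It remains to apply this to the three terms of
\[
 \chi(\omega_+,\omega_-)=\tfrac12D(\omega_+\|\Sigma)+\tfrac12D(\omega_-\|\Sigma)
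 -D\big(\tfrac12(\omega_++\omega_-)\,\big\|\,\Sigma\big).\qedhere
\]
\end{proof}

\section{Conditioning two copies}\label{sec:two}

In this section, we fix a mode $x$, a parameter $\kappa\in\bT^\circ$, and an even state $\varrho$ on a set of modes containing $x$. We write
\[
 a=a_x,\qquad \nu=\tr\varrho n_x,\qquad \sigma=\Phi_x^\kappa\varrho,\qquad q=\tr\sigma n_x=u+\eta\nu .
\]
The parameter will move along the line
\begin{equation}\label{eq:line}
 \kappa(s)=\big(u+s\eta\nu,\ v+s\eta(1-\nu)\big),\qquad \eta(s)=(1-s)\eta .
\end{equation}
For small $s\ge0$ and $t=s/(1+s)$, Lemma~\ref{lem:att}(2) gives
\begin{equation}\label{eq:factor}
 \Phi_x^{\kappa(s)}=\Phi_x^{(sq,\,s(1-q))}\Phi_x^\kappa,\qquad
 \Phi_x^\kappa=\Phi_x^{\kappa(-s)}\Phi_x^{(t\nu,\,t(1-\nu))}.
\end{equation}

\subsection{A positive definite kernel}

By Lemma~\ref{lem:att}(1), the support of $\sigma$ is the span of $\cC(\{x\})\operatorname{supp}\varrho$. It is invariant under $a$ and $a^*$, and it does not depend on $\kappa\in\bT^\circ$. In particular, $S(\sigma)$ is a smooth function of $\kappa$. We define
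\[
 J=\frac{\dd}{\dd s}\Big|_{s=0}S\big(\Phi_x^{\kappa(s)}\varrho\big),\qquad
 G=\frac{\dd}{\dd s}\Big|_{s=0}g(\kappa(s),\nu).
\]
Take an orthonormal basis of the support consisting of joint eigenvectors of $\sigma$ and $P$. Let $p_i>0$ be the eigenvalues of $\sigma$, and let $a_{ij}$ be the matrix elements of $a$. Set
\[
 \xi_{ij}=\frac{p_j}{p_i+p_j},\qquad
 \mu=\sum_{i,j}|a_{ij}|^2(p_i+p_j)\,\delta_{\xi_{ij}},
\]
where $\delta_\xi$ is the point mass at $\xi$. Since $aa^*+a^*a=1$, $\mu$ is a probability measure on $(0,1)$. Its mean is $\tr\sigma a^*a=q$. We also need the functions
\[
 \alpha(\xi)=\xi-u,\qquad \beta(\xi)=1-v-\xi,\qquad \varphi(\xi)=\log\frac{\xi}{1-\xi},
\]
and the kernel
\[
 L(\xi,\xi')=\frac{\varphi(\xi)-\varphi(\xi')}{\xi-\xi'}
 =\int_0^\infty\Big(\frac1{(\xi+r)(\xi'+r)}+\frac1{(1-\xi+r)(1-\xi'+r)}\Big)\dd r .
\]
The integral shows that $\langle\mu_1,\mu_2\rangle=\iint L\,\dd\mu_1\dd\mu_2$ is a positive semidefinite form on finitely supported real measures on $(0,1)$. Finally, put
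\begin{equation}\label{eq:M}
 M=\frac1{2\eta^2}\iint\big(\alpha(\xi)\beta(\xi')+\beta(\xi)\alpha(\xi')\big)^2L(\xi,\xi')\,\mu(\dd\xi)\mu(\dd\xi').
\end{equation}

\begin{Proposition}\label{prop:kernel}
We have $M-J\ge2uv\,\eta^{-2}(J-G)^2$.
\end{Proposition}

\begin{proof}
By the first identity in \eqref{eq:factor}, the derivative of $\Phi_x^{\kappa(s)}\varrho$ at $s=0$ is
\[
 q\big(a^*\sigma a-\tfrac12\{aa^*,\sigma\}\big)+(1-q)\big(a\sigma a^*-\tfrac12\{a^*a,\sigma\}\big).
\]
Pairing it with $-\log\sigma$, we obtain
\[
 J=\sum_{i,j}|a_{ij}|^2\big((1-q)p_j-qp_i\big)\log\frac{p_j}{p_i}
 =\int(\xi-q)\varphi\,\dd\mu=\frac12\iint(\xi-\xi')^2L\,\dd\mu\,\dd\mu .
\]
Now $\alpha(\xi)\beta(\xi')-\beta(\xi)\alpha(\xi')=\eta(\xi-\xi')$. So $J$ is given by \eqref{eq:M} with the plus sign replaced by a minus sign. Subtracting the two expressions gives
\begin{equation}\label{eq:MJ}
 M-J=2\eta^{-2}\langle\mu_1,\mu_1\rangle,\qquad \mu_1=\alpha\beta\,\mu .
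\end{equation}

Let $\mu_2=\nu\delta_u+(1-\nu)\delta_{1-v}$. We have $\nu\beta-(1-\nu)\alpha=q-\xi$, $\int\alpha\,\dd\mu=\eta\nu$ and $\int\beta\,\dd\mu=\eta(1-\nu)$. Therefore
\begin{align*}
 \langle\mu_1,\mu_2\rangle
 &=\int\Big[\nu\beta\,\big(\varphi-\varphi(u)\big)-(1-\nu)\alpha\,\big(\varphi-\varphi(1-v)\big)\Big]\dd\mu\\
 &=-J+\eta\nu(1-\nu)\big(\varphi(1-v)-\varphi(u)\big)=G-J,
\end{align*}
where the last step uses $h'(u)=-\varphi(u)$ and $h'(v)=\varphi(1-v)$. By convexity of the quadratic form,
\[
 \langle\mu_2,\mu_2\rangle\le\frac{\nu}{u(1-u)}+\frac{1-\nu}{v(1-v)}\le\frac1{uv}.
\]
The Cauchy--Schwarz inequality gives $\langle\mu_1,\mu_1\rangle\ge uv(J-G)^2$, and \eqref{eq:MJ} completes the proof.
\end{proof}

\subsection{Information carried by one observation}

Consider $\omega=\varrho\otimes\varrho$, and let $x'$ be the second copy of $x$. With $X$ as in \eqref{eq:X} and a small angle $\vartheta>0$, we set
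\begin{equation}\label{eq:V}
 V_\pm=\frac{\cos(\vartheta X)\pm\sin(\vartheta X)}{\sqrt2},\qquad s=\tan^2\vartheta .
\end{equation}
These even self-adjoint operators define a measurement with two outcomes. They satisfy
\begin{equation}\label{eq:unravel}
 V_\pm^2=\frac{1\pm X\sin2\vartheta}{2},\qquad
 \sum_\pm V_\pm WV_\pm=\frac12\sum_\pm e^{\pm\ii\vartheta X}We^{\mp\ii\vartheta X}.
\end{equation}
Since $\tr\omega X=0$, each outcome has probability $1/2$. Write $\Lambda_s=\Phi_x^{\kappa(s)}\otimes\Phi_{x'}^{\kappa(s)}$, and consider the conditional output states
\begin{equation}\label{eq:omega}
 \omega_\pm^\zeta=2\Lambda_{-s}(V_\pm\omega V_\pm).
\end{equation}

\begin{Proposition}\label{prop:pair}
Let $\bK\subset\bT^\circ$ be compact and $\kappa\in\bK$. As $s\to0$,
\[
 \frac12\sum_{\zeta\in\{1,\ii\}}\chi\big(\omega_+^\zeta,\omega_-^\zeta\big)=2sM+O\big(s^{3/2}\big),
\]
with constants depending only on $\bK$.
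\end{Proposition}

\begin{proof}
\emph{Step 1: expansion.} Put $\{x,x'\}$ first. The maps $W\mapsto2\Lambda_{-s}(V_\pm WV_\pm)$ then act only on a tensor factor of dimension four. As maps on $4\times4$ matrices, they equal
\[
 \Lambda_0\pm\vartheta\,\Lambda_0(\{X,\cdot\})+O(\vartheta^2),
\]
uniformly in $\kappa\in\bK$ and $\nu\in[0,1]$. All three terms preserve self-adjointness.

By Lemma~\ref{lem:att}(1), the Kraus operators of $\Lambda_0$ span $\cC(\{x,x'\})$. Its Choi matrix is therefore positive definite, uniformly on $\bK$. Hence there is $c=c(\bK)$ such that $c\|\mathcal E\|\Lambda_0\pm\mathcal E$ is completely positive for every map $\mathcal E$ on $4\times4$ matrices that preserves self-adjointness. Applying these maps to $\omega$ verifies the hypotheses of Lemma~\ref{lem:expansion} with
\[
 \Sigma=\Lambda_0\omega=\sigma\otimes\sigma,\qquad
 Y=\zeta Z+\bar\zeta Z^*,\qquad Z=\Lambda_0\big(\{a_x^*a_{x'},\omega\}\big).
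\]
The cross terms in $\|Y\|_\Sigma^2$ cancel in the average over $\zeta\in\{1,\ii\}$. So the average in the statement is $\vartheta^2\|Z\|_\Sigma^2+O(\vartheta^3)$, and $\|Z\|_\Sigma$ is bounded. Since $s=\vartheta^2+O(\vartheta^4)$, it suffices to prove that $\|Z\|_\Sigma^2=2M$.

\emph{Step 2: the norm of $Z$.} Let a prime denote the copy of an operator on the second set of modes, and put
\[
 R=(1-u)a\sigma-u\sigma a,\qquad T=(1-v)a^*\sigma-v\sigma a^* .
\]
The operator $a^*a'\omega=(a^*\varrho)(a\varrho)'$ is a product of two odd operators on disjoint sets. By \eqref{eq:twist} and Lemma~\ref{lem:att}(3), $\Lambda_0(a^*a'\omega)=\eta^{-1}TR'$. In the same way, $\Lambda_0((a^*)'a\omega)=\eta^{-1}T'R$. Adding the adjoint of the second identity to the first gives
\[
 \eta Z=TR'+R^*(T^*)'=TP\otimes R+R^*P\otimes T^*,
\]
where the first copy is now put first. In the eigenbasis of $\sigma$,
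\[
 R_{ij}=a_{ij}(p_i+p_j)\alpha(\xi_{ij}),\qquad T_{ji}=\overline{a_{ij}}\,(p_i+p_j)\beta(\xi_{ij}).
\]
The factor $P$ contributes the same sign to both terms of $Z$. Hence
\[
 \eta\,|Z_{(j,k),(i,l)}|=|a_{ij}||a_{kl}|(p_i+p_j)(p_k+p_l)
 \big|\beta(\xi_{ij})\alpha(\xi_{kl})+\alpha(\xi_{ij})\beta(\xi_{kl})\big| .
\]
The weight of this entry in \eqref{eq:BKM} is
\[
 \frac{\log(p_jp_k)-\log(p_ip_l)}{p_jp_k-p_ip_l}=\frac{L(\xi_{ij},\xi_{kl})}{(p_i+p_j)(p_k+p_l)}.
\]
Summing over $i,j,k,l$ and comparing with \eqref{eq:M}, we find $\|Z\|_\Sigma^2=2M$.
\end{proof}

\section{Conditioning many copies}\label{sec:many}

Let $\rho$ be an even state on $\fX\sqcup\fY$ with $n=|\fX|\ge1$, let $\Psi$ be an even channel on $\fY$, and let $\kappa\in(\bT^\circ)^\fX$. Put $\sigma=(\Phi^\kappa\otimes\Psi)\rho$. For each $x\in\fX$, we apply Section~\ref{sec:two} to the state
\[
 \varrho_x=\Big(\bigotimes_{z\in\fX\setminus\{x\}}\Phi_z^{\kappa_z}\otimes\Psi\Big)\rho ,
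\]
which satisfies $\Phi_x^{\kappa_x}\varrho_x=\sigma$ and $\tr\varrho_xn_x=\nu_x$. This defines the lines $\kappa_x(s)$ and the numbers $J_x$, $G_x$, $M_x$. We write $\kappa(s)=(\kappa_x(s))_{x\in\fX}$.

\begin{Proposition}\label{prop:many}
For every compact $\bK\subset\bT^\circ$, there are $s_0,c>0$, depending only on $\bK$, with the following property. If $\kappa\in\bK^\fX$ and $0<s\le s_0$, then there are an integer $N\ge1$ and a finite ensemble $\{p_i,\rho_i\}$ of even states on $N$ copies of $\fX\sqcup\fY$ such that:
\begin{enumerate}
\item in the state $\sum_ip_i\rho_i$, every copy of $x\in\fX$ has mean occupation $\nu_x$, and the restriction to the copies of $\fY$ is $\rho_\fY^{\otimes N}$;
\item we have
\[
 \frac1N\sum_ip_iS\big((\Phi^{\kappa(-s)}\otimes\Psi)^{\otimes N}\rho_i\big)
 \le S(\sigma)-s\sum_{x\in\fX}M_x+cns^{3/2}.
\]
\end{enumerate}
\end{Proposition}

The rest of this section proves the proposition. We keep $\rho$, $\Psi$, $\kappa$ and $s$ fixed and let $N=2m$ tend to infinity.

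\subsection{The random matching}

Take $m$ left copies and $m$ right copies of $\rho$. For each $x\in\fX$, choose a uniform permutation $\pi_x$ of $\{1,\dots,m\}$. The \emph{edge} $e=(x,l)$ joins the mode $x$ of the left copy $l$ to the mode $x$ of the right copy $\pi_x(l)$. Give each edge a uniform phase $\zeta_e\in\{1,\ii\}$. All these choices are independent, and we call them the \emph{design}.

On each of the $mn$ edges, perform the measurement \eqref{eq:V}. The measurement operators are even and different edges use disjoint modes, so they commute. Let $y=(y_e)_e$ be the outcome, $p(y)$ its probability, and $\rho_y$ the conditional state. Our ensemble consists of the states $\rho_y$, indexed by the design and the outcome.

When its outcome is ignored, a measurement is an even channel on the two modes of its edge. The initial restriction to these modes is $\operatorname{diag}(1-\nu_x,\nu_x)^{\otimes2}$, which commutes with $X$. Thus assertion~1 follows from Lemma~\ref{lem:local}(1).

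For a fixed design, let $Q$ be the output of $\Xi=(\Phi^{\kappa(-s)}\otimes\Psi)^{\otimes2m}$, considered jointly with the classical variable $y$. Write $H$ for Shannon entropy and $I$ for mutual information. Strong subadditivity gives
\[
 S(y|Q)\le\sum_eS(y_e|Q)\le\sum_e\big(\log2-I(y_e:Q)\big).
\]
Since $S(Q|y)=S(Q)+S(y|Q)-H(y)$, we obtain
\begin{equation}\label{eq:three}
 \sum_yp(y)S(\Xi\rho_y)\le S(Q)-\sum_eI(y_e:Q)+\big(mn\log2-H(y)\big).
\end{equation}

\subsection{Almost independence of the outcomes}

\begin{Lemma}\label{lem:independent}
The expectation of $mn\log2-H(y)$ over the design is at most $4n(1+\log m)$.
\end{Lemma}

\begin{proof}
Order the edges $(x,l)$ lexicographically. Reveal the right endpoint and the phase of an edge just before measuring it. Condition on all choices and outcomes preceding $e=(x,l)$, and let $\tau$ be the current state. The right endpoint of $e$ is uniform among $m-l+1$ modes, and $\tau$ does not depend on which one is chosen. Lemma~\ref{lem:local}(2), applied to $\tau$, shows that the average of $(\tr\tau X)^2$ over this choice is at most $4/(m-l+1)$.

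By \eqref{eq:unravel}, the two outcomes have probabilities $(1\pm r)/2$, where $r=\sin2\vartheta\,\tr\tau X$. We have $\log2-h\big(\frac{1+r}{2}\big)\le r^2$. The chain rule for $H(y)$ therefore bounds the expectation by $n\sum_{l=1}^m4/(m-l+1)$.
\end{proof}

\begin{Remark}
This is the step that distinguishes fermions from qubits. The two-point function of qubit lowering operators need not be a contraction, and conditioning can align the phases of all the copies.
\end{Remark}

\subsection{Proof of Proposition~\ref{prop:many}}

Call a copy \emph{good} if its $n$ edges lead to $n$ distinct copies. A given copy is bad with probability at most $\binom n2/m$. So the expected number of bad copies is at most $n^2$, and the expected number of edges touching them is at most $n^3$.

Consider a good copy, together with the $n$ modes matched to it. Initially, these $n$ modes are independent of the copy and of each other, with states $\operatorname{diag}(1-\nu_x,\nu_x)$. By Lemma~\ref{lem:local}(1), the other measurements do not affect this subsystem when their outcomes are ignored. By \eqref{eq:unravel} and Lemma~\ref{lem:att}(4), the averaged state of the copy after the measurements is
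\[
 \bigotimes_{x\in\fX}\Phi_x^{(t\nu_x,\,t(1-\nu_x))}\rho,\qquad t=\sin^2\vartheta=\frac{s}{1+s}.
\]
By \eqref{eq:factor}, its output under $\Phi^{\kappa(-s)}\otimes\Psi$ is exactly $\sigma$. Subadditivity now gives
\begin{equation}\label{eq:SQ}
 \mathbb E\,S(Q)\le2mS(\sigma)+O(1)\qquad(m\to\infty).
\end{equation}

Next, let $e=(x,l)$ join two good copies. Their other $2(n-1)$ partners lie in distinct further copies. The same argument applies to those $2(n-1)$ edges, and their measurements commute with the one on $e$. Hence $y_e$ is uniform, and given $y_e=\pm$ alone, the output state of the two copies is $\omega_\pm^{\zeta_e}$ of \eqref{eq:omega} with $\varrho=\varrho_x$. By data processing, $I(y_e:Q)\ge\chi\big(\omega_+^{\zeta_e},\omega_-^{\zeta_e}\big)$. For the remaining edges, we use $I(y_e:Q)\ge0$. The phases are independent of the permutations, so Proposition~\ref{prop:pair} gives
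\begin{equation}\label{eq:IQ}
 \mathbb E\sum_eI(y_e:Q)\ge m\sum_{x\in\fX}\big(2sM_x-cs^{3/2}\big)-O(1),
\end{equation}
where $c>0$ depends only on $\bK$.

Average \eqref{eq:three} over the design, insert \eqref{eq:SQ}, \eqref{eq:IQ} and Lemma~\ref{lem:independent}, and divide by $2m$. The resulting upper bound is
\[
 S(\sigma)-s\sum_{x\in\fX}M_x+\frac c2ns^{3/2}+O\Big(\frac{\log m}{m}\Big).
\]
Taking $m$ large proves assertion~2.\qed

\section{Entropy bounds and capacities}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:partner}}

We use three properties of $E^\infty_\Psi$. The definition and subadditivity give
\[
 E_\Psi^\infty(\tau)\le S(\Psi\tau),\qquad
 E_{\Psi^{\otimes N}}^\infty\big(\tau^{\otimes N}\big)=NE_\Psi^\infty(\tau).
\]
The third property is convexity. If $\tau=\sum_ip_i\tau_i$, then $\tau^{\otimes N}$ is a mixture of products containing $N_i$ factors $\tau_i$, with $(N_i)_i$ multinomially distributed. Thus
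$E_{\Psi^{\otimes N}}(\tau^{\otimes N})\le\mathbb E\sum_iE_{\Psi^{\otimes N_i}}(\tau_i^{\otimes N_i})$,
and convexity follows from the law of large numbers.

\subsubsection{A penalized inequality}

By continuity, it suffices to treat parameters in $\bT^\circ$. Put
\[
 w(\kappa)=1+\frac{\eta}{uv},\qquad\kappa\in\bT^\circ .
\]
For $\lambda\ge0$ and data $(\fX,\fY,\kappa,\Psi,\rho)$ as in Theorem~\ref{thm:partner}, define
\[
 F_\lambda=S\big((\Phi^\kappa\otimes\Psi)\rho\big)-E_\Psi^\infty(\rho_\fY)
 -\sum_{x\in\fX}g(\kappa_x,\nu_x)+\lambda\sum_{x\in\fX}w(\kappa_x).
\]
If $\fX=\varnothing$, then $F_\lambda\ge0$. Let $F_\lambda^{(x)}$ denote the value obtained by deleting the mode $x$ and restricting $\rho$ to the other modes. Lemmas~\ref{lem:local}(1) and~\ref{lem:delete} give
\begin{equation}\label{eq:deletion}
 F_\lambda\ge F_\lambda^{(x)}+\lambda w(\kappa_x)-\delta(\eta_x).
\end{equation}
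By induction on $|\fX|$, $F_{2\log2}\ge0$ for all data. So there is a smallest $\lambda_*\ge0$ such that $F_{\lambda_*}\ge0$ for all data, with arbitrary finite $\fX$, $\fY$ and arbitrary $\Psi$. We must show that $\lambda_*=0$. Suppose that $\lambda_*>0$.

Let $\bK$ be the closure of $\{\kappa\in\bT^\circ\,|\,\lambda_*w(\kappa)/2\le\delta(\eta)\}$. On this set, $\eta$ is bounded away from zero because $w\ge1$. Then $uv$ is bounded away from zero because $w$ is bounded. Thus $\bK$ is a compact subset of $\bT^\circ$, and it depends only on $\lambda_*$.

\subsubsection{An extremal counterexample}

Take $\lambda\in[\lambda_*/2,\lambda_*)$. Among the data with $F_\lambda<0$, choose one for which $n=|\fX|\ge1$ is smallest. Keep $\fX$, $\fY$, $\Psi$ and $\rho$ fixed, and let $\kappa$ vary. By minimality, $F_\lambda^{(x)}\ge0$ for all $x$ and $\kappa$. Hence \eqref{eq:deletion} shows that $F_\lambda<0$ forces $\kappa\in\bK^\fX$. It follows that $F_\lambda$ attains a negative minimum over the open set $(\bT^\circ)^\fX$, at some $\kappa\in\bK^\fX$. We fix this $\kappa$ and use the notation of Section~\ref{sec:many}.

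Let $\dot w_x$ be the derivative of $w(\kappa_x(s))$ at $s=0$. Along the line \eqref{eq:line}, $u$ and $v$ do not decrease, and $\eta$ has derivative $-\eta$. Thus $\dot w_x\le-\eta_x/(u_xv_x)$. The derivative of $F_\lambda$ along this line vanishes at the minimum, so
\begin{equation}\label{eq:stationary}
 J_x-G_x=-\lambda\dot w_x\ge\frac{\lambda\eta_x}{u_xv_x}.
\end{equation}
Since $u_xv_x\le1/4$ and $\lambda\ge\lambda_*/2$, Proposition~\ref{prop:kernel} yields
\begin{equation}\label{eq:gap}
 M_x-J_x\ge\frac{2\lambda^2}{u_xv_x}\ge2\lambda_*^2,\qquad x\in\fX .
\end{equation}

\subsubsection{The contradiction}

Apply $F_{\lambda_*}\ge0$ to each state $\rho_i$ of Proposition~\ref{prop:many}, with the parameters $\kappa(-s)$ on every copy and the channel $\Psi^{\otimes N}$. Average over $i$ and divide by $N$. The function $g$ is affine in $\nu$, and $E^\infty$ is convex and additive on tensor powers. The two assertions of the proposition therefore give
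\[
 S(\sigma)-s\sum_xM_x+cns^{3/2}\ge E_\Psi^\infty(\rho_\fY)
 +\sum_x\big[g(\kappa_x(-s),\nu_x)-\lambda_*w(\kappa_x(-s))\big].
\]
Expanding $g$ and $w$ at $s=0$, we obtain
\[
 0\le F_{\lambda_*}-s\sum_x\big(M_x-G_x+\lambda_*\dot w_x\big)+c_1ns^{3/2},
\]
where $F_{\lambda_*}$ is evaluated at the chosen data. Here and below, the constants and the admissible range of $s$ depend only on $\lambda_*$. Since $F_\lambda<0$ and \eqref{eq:stationary} holds,
\[
 F_{\lambda_*}<(\lambda_*-\lambda)\sum_xw(\kappa_x),\qquad
 M_x-G_x+\lambda_*\dot w_x=M_x-J_x+(\lambda_*-\lambda)\dot w_x .
\]
Both $w$ and $\dot w_x$ are bounded on $\bK$. Using \eqref{eq:gap} and dividing by $n$, we arrive at
\[
 0\le c_2(\lambda_*-\lambda)-2\lambda_*^2s+c_1s^{3/2}.
\]
This inequality no longer involves the chosen data. Letting $\lambda\uparrow\lambda_*$ gives $2\lambda_*^2\le c_1s^{1/2}$ for all small $s>0$, which is impossible. Hence $\lambda_*=0$. This proves Theorem~\ref{thm:partner} and the inequality in Theorem~\ref{thm:main}.

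Finally, $\Phi^\kappa$ maps a joint eigenvector of the $n_x$ to a product of diagonal states with entropies $h(u_x)$ or $h(v_x)$. This gives the case of equality.\qed

\subsection{Proof of Theorem~\ref{thm:capacity}}

Let $C_0$ be the sum in \eqref{eq:capacity}. Product ensembles of occupation number states show that $\chi(\Phi^\kappa)\ge C_0$.

Conversely, take an ensemble of even states on $\fX\sqcup\fY$ with average $\rho$, and put $\nu_x=\tr\rho n_x$. We bound the entropy of the average output by subadditivity. We bound the average output entropy by Theorem~\ref{thm:partner} and convexity of $E_\Psi^\infty$. The Holevo quantity of the output ensemble is then at most
\[
 \sum_{x\in\fX}\big[h(u_x+\eta_x\nu_x)-g(\kappa_x,\nu_x)\big]+S(\Psi\rho_\fY)-E_\Psi^\infty(\rho_\fY).
\]
For every even $\tau$, we have $NS(\Psi\tau)-E_{\Psi^{\otimes N}}(\tau^{\otimes N})\le\chi(\Psi^{\otimes N})$. Hence
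\[
 \chi(\Phi^\kappa\otimes\Psi)\le C_0+C(\Psi).
\]
Applying this to $N$-th tensor powers gives $C(\Phi^\kappa\otimes\Psi)\le C_0+C(\Psi)$. Product ensembles give the reverse inequality, and $\fY=\varnothing$ gives \eqref{eq:capacity}.\qed

\subsection{Proof of Theorem~\ref{thm:unital}}

On two copies of $\fX$, the operators $(c_p+\ii c_p')/2$, $p=1,\dots,2n$, satisfy the CAR. They generate the same algebra, with the same even part. On the $p$-th of these new modes, the two factors of $\Theta_b\otimes\Theta_b$ with index $p$ multiply $c_p$ and $c_p'$ by $b_p$, multiply $c_pc_p'$ by $b_p^2$, and fix the identity. By \eqref{eq:block}, they form the attenuator with $u=v=(1-b_p^2)/2$. So $\Theta_b\otimes\Theta_b$ is a product of attenuators.

Put $h_p=h\big(\frac{1+b_p^2}{2}\big)$. Theorem~\ref{thm:capacity} gives
\[
 2C(\Theta_b)=C(\Theta_b\otimes\Theta_b)=\sum_{p=1}^{2n}(\log2-h_p).
\]
Theorem~\ref{thm:main}, applied to $\rho\otimes\rho$, gives $2S(\Theta_b\rho)\ge\sum_ph_p=2s_b$ for even $\rho$. The pure quasi-free state $\prod_j\frac12(1+\ii c_{2j-1}c_{2j})$ gives the second inequality in \eqref{eq:unital}. Since $0\le h_1\le\dots\le h_{2n}\le\log2$,
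\[
 \sum_{j=1}^nh\Big(\frac{1+b_{2j-1}b_{2j}}{2}\Big)-s_b
 \le\frac12\sum_{j=1}^n(h_{2j}-h_{2j-1})\le\frac12\log2 .
\]
The left-hand side vanishes when the coefficients are equal in pairs.\qed

\appendix

\section{Entanglement of a split thermal mode}\label{sec:formation}

Send a mode of mean occupation $\nu$ and an empty mode through a beam splitter of transmissivity $\eta$, and give one output to each of two parties. They share the quasi-free state
\[
 \tau=(1-\nu)|00\rangle\langle00|+\nu|\phi\rangle\langle\phi|,\qquad
 \phi=\sqrt\eta\,|10\rangle+\sqrt{1-\eta}\,|01\rangle .
\]
Let $E_F$ be the entanglement of formation, defined using decompositions into pure states of definite parity. It is not additive on fermionic quasi-free states in general \cite{Salek}, but it is additive on the powers of $\tau$.

\begin{Proposition}
For every $N\ge1$, we have $E_F(\tau^{\otimes N})=N\nu h(\eta)$.
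\end{Proposition}

\begin{proof}
The displayed decomposition gives the upper bound. Conversely, every pure state in a decomposition of $\tau^{\otimes N}$ lies in its support. It is therefore the image, under the $N$ beam splitters, of an even pure state $\rho_i$ on $N$ modes together with the vacuum. By Lemma~\ref{lem:att}(4), its restriction to the first party is $\Phi^\kappa\rho_i$, with $\kappa_x=(0,1-\eta)$ for all $x$. The average of the $\rho_i$ has mean occupation $\nu$ in each mode. Averaging \eqref{eq:main} gives the lower bound.
\end{proof}

\end{document}
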